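\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\bd}{\partial}
\newcommand{\bdT}{\partial_{\mathrm T}}
\newcommand{\dT}{\mathrm d_{\mathrm T}}
\newcommand{\Ap}{\mathcal A}
\newcommand{\gm}{\mathsf g}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Transversals for minsets without cocompactness]{Transversals for minimal sets in CAT(0) boundaries without cocompactness, and the optimal Tits diameter bound}
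\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guralnik and Swenson proved that, for a geometric action on a CAT(0) space $X$, the boundary sphere of some flat meets every minimal invariant subset of $\bd X$. We obtain such a flat for every group with full limit set on a proper, almost geodesically complete CAT(0) space, and we parametrize the minimal sets by a convex part of its boundary sphere modulo a compact group. We also extend their bound
\[2\pi-\arccos\left(-\tfrac1{d+1}\right),\qquad d=\dim\bdT X,\]
to the Tits diameter of the limit set of any group without rank one elements and without fixed points at infinity. For every $d\geq1$ this bound is attained by a discrete group with full limit set on a geodesically complete Euclidean complex.
\end{abstract}

\maketitle

\section{Introduction.}
Let $G$ be a group of isometries of a proper, unbounded CAT(0) space $X$. An element of $G$ has \emph{rank one} if it translates a line which bounds no flat half-plane. Ballmann and Buyalo \cite{BB} proposed to detect such elements in the Tits boundary $\bdT X$, assuming that the limit set $\Lambda G$ is full.

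\begin{conjecture}[Closing Lemma]\label{closing}
If $G$ acts properly discontinuously, $\Lambda G=\bd X$ and $\diam\bdT X>\pi$, then $G$ contains an element of rank one.
\end{conjecture}

They proved this with $2\pi$ in place of $\pi$. The later improvements concern geometric actions. Let $d\leq\infty$ be the geometric dimension \cite{Kl} of $\bdT X$, and put
\[\phi_d=\arccos\left(-\frac1{d+1}\right),\qquad\phi_\infty=\frac\pi2.\]
Papasoglu and Swenson \cite{PS} lowered the constant to $3\pi/2$, and Guralnik and Swenson \cite{GS} lowered it to $2\pi-\phi_d$. After work of Ricks \cite{Ri} and Stadler \cite{St} for $d=1$, Cavallucci, Lytchak and Stadler \cite{CLS1} reached the constant $\pi$, and proved rank rigidity, for geometric actions on geodesically complete spaces. In \cite{CLS2} they propose a proof which dispenses with geodesic completeness.

Call a minimal non-empty closed $G$-invariant subset of $\bd X$ a \emph{minset}. Let $E$ be the closure of the image of $G$ in $(\bd X)^{\bd X}$. Its elements are the ultra-limit operators $T^\omega$ of \cite{GS}, and they map each minset into itself. The bound of Guralnik and Swenson comes from their folding theorem.

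\begin{thm}[{\cite[Theorem A]{GS}}]\label{GS}
Let $G$ act geometrically and let $F_0$ be a $(d+1)$-flat. Then there are $T\in E$ and a $(d+1)$-flat $F$ such that $T(\bd X)=\bd F$ and $T$ is isometric on $\bd F_0$. In particular $\bd F$ meets every minset.
\end{thm}

The proof repeatedly translates distant parts of a flat back into a compact set. Here we return to the hypothesis of Ballmann and Buyalo, under which this is not possible. We show that the transversal and the diameter bound both survive, and that in this setting the bound is optimal.

\subsection{Folding without cocompactness}
The space $X$ is \emph{almost geodesically complete} if there is $R\geq0$ such that, for all $x,y\in X$, some ray from $x$ meets the closed $R$-ball about $y$. This includes geodesically complete spaces, with $R=0$, and the spaces of Theorem \ref{GS}, by \cite{GO}. Two points of $\bd X$ are \emph{antipodes} if their angular distance is $\pi$. A set is \emph{incompressible} if every $T\in E$ preserves its angular distances.

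\begin{main}\label{A}
Let $G$ be any group of isometries of $X$ with $\Lambda G=\bd X$. Assume that
\begin{itemize}
\item[(i)] $X$ is almost geodesically complete, or
\item[(ii)] $d<\infty$ and every minset contains a point which has an antipode.
\end{itemize}
Then some element of $E$ retracts $\bd X$ onto a compact $\pi$-convex subset $A$ of a round sphere $\Sph\subseteq\bdT X$. Moreover:
\begin{enumerate}
\item There is a compact group $H$ of isometries of $A$ such that $M\mapsto M\cap A$ is a bijection from the minsets to the $H$-orbits.
\item $A$ is incompressible, and every incompressible set embeds isometrically in $A$.
\item In case \textup{(i)}, every point of $X$ lies within $(\dim A+1)R$ of a flat whose boundary contains $A$, and hence meets every minset.
\end{enumerate}
\end{main}

For $d<\infty$ this is a characterization: a single round sphere meets all minsets if and only if each minset meets some round sphere. The condition in (ii) holds whenever $\bdT X$ is not contractible, since open Tits balls of radius $\pi$ are contractible.

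Theorem \ref{A} extends Theorems C and D of \cite{GS} as well. For geometric actions, an incompressible retract with a group acting on it also appears in \cite{CLS1}; see \cite[Section 3]{CLS2}.

The flats in Theorem \ref{A} need not have dimension $d+1$. We recover the exact conclusion of Theorem \ref{GS} from a weak recurrence assumption. A point $\xi\in\bd X$ is a \emph{radial limit point} if a ray to $\xi$ visits a fixed bounded neighbourhood of an orbit at arbitrarily large times. For a cocompact group every point is radial.

\begin{main}\label{B}
Let $G$ be any group of isometries of $X$, with $d<\infty$. The conclusion of Theorem \ref{GS} holds for every $(d+1)$-flat $F_0$ such that the radial limit points have positive measure in $\bd F_0$.
\end{main}

\subsection{The Tits diameter}

\begin{main}\label{C}
Let $G$ be any group of isometries of $X$ which contains no element of rank one and fixes no point of $\bd X$. Then the Tits diameter of $\Lambda G$ is at most $2\pi-\phi_d$.
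\end{main}

In view of \cite{CLS1} one might expect to improve this constant. Most of the paper is devoted to showing that one cannot.

\begin{main}\label{D}
For every integer $d\geq1$ there are a locally finite, geodesically complete, piecewise Euclidean CAT(0) complex $X$ with $\dim\bdT X=d$, and a free group $G$ acting properly discontinuously on it, such that $\Lambda G=\bd X$, the group $G$ contains no element of rank one and fixes no point of $\bd X$, and
\[\diam\bdT X=2\pi-\arccos\left(-\frac1{d+1}\right).\]
\end{main}

Thus Conjecture \ref{closing} fails for every $d\geq1$. For groups without a fixed point at infinity, the correct threshold in it is exactly $2\pi-\phi_d$, and the correct dimension-free threshold is $3\pi/2$.

\subsection{Overview of the paper}
Section \ref{s:limits} collects known facts about $E$. Section \ref{s:dynamics} proves Theorems \ref{A}, \ref{B} and \ref{C}. In Section \ref{s:membranes} we show that certain unions of apartments in a Euclidean building are CAT(0) in their own length metric. Section \ref{s:examples} uses them to prove Theorem \ref{D}, and Section \ref{s:discussion} discusses the hypotheses and what remains open.

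\section{Limit operators.}\label{s:limits}
Our general reference is \cite{BH}. Topological terms in $\bd X$ refer to the cone topology unless stated otherwise. The Tits metric $\dT$ and the angular metric $\angle=\min\{\pi,\dT\}$ are lower semicontinuous. Round spheres are understood with respect to $\angle$. Fix $o\in X$, and let $b_\xi$ be the Busemann function of $\xi$ vanishing at $o$. For every ray $\rho$ to $\eta$,
\begin{equation}\label{slope}
\lim_{s\to\infty}b_\xi(\rho(s))/s=-\cos\angle(\xi,\eta).
\end{equation}

The Euclidean cone $C(\bdT X)$ is a complete CAT(0) space of dimension $d+1$. On it we write $\langle v,w\rangle=|v||w|\cos\angle(v,w)$. For antipodes $a,n$ put
\[\Sigma(a,n)=\{\xi:\angle(a,\xi)+\angle(\xi,n)=\pi\}.\]
The cone over $\Sigma(a,n)$ is the parallel set $\RR\times Q$ of the line $C(\{a,n\})$, and its first coordinate is $\langle a,\cdot\rangle$. If $a,n$ are the ends of a line $\ell\subseteq X$, then $\Sigma(a,n)$ is the boundary of the parallel set $P(\ell)$.

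The set $E$ is a compact semigroup, the Ellis semigroup of the action, and $E\xi=\overline{G\xi}$ for all $\xi$. By semicontinuity its elements are $1$-Lipschitz for $\angle$. By the theory of Ellis \cite[Chapter 6]{Au}, $E$ has a minimal left ideal $I$, and $I$ is the union of the groups $T_0I$, where $T_0$ runs over the idempotents of $I$. We call the image of an element of $I$ a \emph{minimal image}. If $A$ is a minimal image, then so is $TA$ for all $T\in E$.

\begin{lemma}\label{ellis}
A minimal image $A$ is incompressible, Tits-closed and $\pi$-convex, and is the image of an idempotent $T_0\in I$. The group $T_0I$ acts on $A$ by isometries, and its orbits are exactly the sets $M\cap A$, where $M$ is a minset.
\end{lemma}
\begin{proof}
Let $A=S(\bd X)$ with $S\in I$. For $T\in E$ the left ideal $ETS$ equals $I$, so $T'TS=S$ for some $T'\in E$. Thus $T'T$ is the identity on $A$. It follows that $T$ is isometric on $A$, and that each point of $A$ lies in a minset.

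If $S$ belongs to the group $T_0I$, then $S$ and $T_0$ have the same image. So $A$ is the fixed set of a $1$-Lipschitz map, and is therefore Tits-closed and $\pi$-convex. For a minset $M$, the set $M\cap A=T_0M$ is non-empty and $T_0I$-invariant. If $a,a'$ belong to it, then $a'=Ta=T_0TT_0a$ for some $T\in E$.
\end{proof}

Points $n,p\in\bd X$ are \emph{dual} if $g_io\to p$ and $g_i^{-1}o\to n$ for some sequence $g_i\in G$. The set of dual pairs is closed, symmetric and $G\times G$-invariant, and every limit point has a dual. The next lemma is the $\pi$-convergence of Papasoglu and Swenson \cite{PS}. It needs no assumption on the action (compare \cite{Bos}), and we include a proof.

\begin{lemma}[$\pi$-convergence]\label{pi}
If $n,p$ are dual, there is $T\in E$ such that
\[\angle(T\xi,p)\leq\pi-\angle(\xi,n)\qquad\text{for all }\xi\in\bd X.\]
In particular $T$ sends every antipode of $n$ to $p$.
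\end{lemma}
\begin{proof}
Let $T$ be a cluster point of the sequence $(g_i)$. By convexity, the increment of $b_{g_i\xi}$ over the first $s$ units of $[o,g_io]$ is at most its increment over the last $s$ units. Translate the last part by $g_i^{-1}$ and pass to the limit. This gives $b_{T\xi}(\rho_p(s))\leq-b_\xi(\rho_n(s))$, where $\rho_p,\rho_n$ are the rays from $o$. Now apply \eqref{slope}.
\end{proof}

\section{Dynamics on the boundary.}\label{s:dynamics}

\subsection{Incompressible sets and antipodes}
In this subsection $G$ and $X$ are as in Theorem \ref{A}. In case (i), let the origin of a ray tend to $a\in\bd X$. In the limit we see that
\begin{equation}\label{lines}
\text{every closed $R$-ball in $X$ meets a line ending at $a$.}
\end{equation}
So in both cases every minset contains a point with an antipode.

For geometric actions the next statement is proved by pulling in \cite[Lemma 3]{CLS2}. In fact $\pi$-convergence is enough.

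\begin{lemma}\label{suspension}
If $A$ is incompressible, $a\in A$, and $n$ is an antipode of $a$, then $A\subseteq\Sigma(a,n)$.
\end{lemma}
\begin{proof}
Since $n\in\Lambda G$, it has a dual $p$. Take $T$ from Lemma \ref{pi}. Then $Ta=p$, and $\angle(\xi,a)=\angle(T\xi,p)\leq\pi-\angle(\xi,n)$ for $\xi\in A$. The triangle inequality gives equality.
\end{proof}

\begin{lemma}\label{euclid}
If $A$ is a minimal image, then $C(A)$ is isometric to a closed convex cone in a finite-dimensional Euclidean space.
\end{lemma}
\begin{proof}
Let $a\in A$. The minset $Ea$ contains a point $Ta$ with an antipode. By Lemma \ref{suspension}, $\langle Ta,\cdot\rangle$ is affine on the convex set $C(TA)$. As $T$ is isometric on $A$, the function $\langle a,\cdot\rangle$ is affine on $C(A)$.

For $v,w\in C(A)$ let $v+w$ be twice their midpoint, and let $\hat v$ be the function $\langle\cdot,v\rangle$ on $C(A)$. We have shown that $v\mapsto\hat v$ is additive, and it is positively homogeneous. So its image is a convex cone, whose linear span consists of the differences $\hat v-\hat w$. The rule $(\hat v,\hat w)=\langle v,w\rangle$ defines a symmetric bilinear form on this span, and $(\hat v-\hat w,\hat v-\hat w)=\dist(v,w)^2$. Hence $C(A)$ is a complete convex cone in an inner product space. In case (ii) its dimension is at most $d+1$.

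Consider case (i). For $y\in X$ let $\exp_y:C(A)\to X$ be the $1$-Lipschitz map given by the rays from $y$. If $y$ lies on a line $\ell$ ending at $a\in A$, then $A\subseteq\bd P(\ell)$ by Lemma \ref{suspension}. In that case $\exp_y$ preserves all distances from points of the ray $C(\{a\})$. Since asymptotic rays do not diverge, \eqref{lines} gives
\[\dist(\exp_yv,\exp_yw)\geq|v-w|-2R\qquad\text{for all }y\in X,\ v,w\in C(A).\]
Let $a\in A$ be in the relative interior of a $k$-dimensional subcone, and let $e_1,\dots,e_k$ be an orthonormal basis of the span of this subcone. Take a line $\ell$ with $\ell(\infty)=a$ and $\dist(\ell(0),o)\leq R$. For large $s$ the vectors $sa+(2R+1)e_i$ lie in $C(A)$. Their images under $\exp_{\ell(-s)}$ are $1$-separated and lie within $3R+1$ of $o$. As $X$ is proper, $k$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $A$ be a minimal image and $k=\dim C(A)$. By Lemma \ref{euclid}, $A$ is Tits-compact. Lemma \ref{ellis} gives the retraction and (2). It also gives (1), with $H$ the closure of $T_0I$ in the isometry group of $A$, because the sets $M\cap A$ are closed.

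Choose $a\in A$ in the relative interior of $C(A)$. After replacing $A$ by some $TA$, we may assume that $a$ has an antipode $n$. Then $C(A)$ lies in $C(\Sigma(a,n))=\RR\times Q$, and adding $sa$ in $C(A)$ is translation by $s$ in the first factor. The translates $C(A)-sa$, $s\geq0$, therefore increase with $s$, and their union is a subcone isometric to $\RR^k$. Its unit sphere is a round sphere $\Sph\supseteq A$.

It remains to prove (3). Let $a_1,\dots,a_k\in A$ be linearly independent and let $y\in X$. Starting with the point $F_0=\{y\}$, we construct flats $F_j$ which are spanned by the directions $a_1,\dots,a_j$ and satisfy $\dist(y,F_j)\leq jR$.

Given $F_j$, choose $y_i\in F_j$ so that the simplicial cones $C_i\subseteq F_j$, with apex $y_i$ and edges towards $a_1,\dots,a_j$, exhaust $F_j$. By \eqref{lines} there is a line $\ell_i$ ending at $a_{j+1}$ within $R$ of $y_i$. Since $\bd P(\ell_i)\supseteq A$, every point of $C_i$ is within $R$ of $P(\ell_i)$. Replace the $\ell_i$ by parallel lines meeting a fixed ball, and pass to a limit $\ell$. Then every point of $F_j$ is within $R$ of $P(\ell)=\RR\times Q'$.

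The distance to $P(\ell)$ is convex and bounded on $F_j$, hence constant. So $P(\ell)$ contains a flat $F'$ parallel to $F_j$ at distance at most $R$. The first coordinate $\tau$ is affine on $F'$. The projection $F''$ of $F'$ to $Q'$ has squared distances $|x-x'|^2-(\tau(x)-\tau(x'))^2$, so it is a flat or a point. Thus $\RR\times F''$ is a flat which contains $F'$ and has $a_{j+1}$ in its boundary. A suitable subflat is $F_{j+1}$.

Finally, construct $\Sph$ as above, with $a$ the direction of $a_1+\dots+a_k$ and $n$ its antipode in $\bd F_k$. The translates of the simplicial cone on $a_1,\dots,a_k$ exhaust both $C(\Sph)$ and $C(\bd F_k)$. Hence $\bd F_k=\Sph\supseteq A$.
\end{proof}

Theorem B of \cite{GS} has the following counterpart.

\begin{cor}
If $G$ stabilizes a maximal incompressible set, then $G$ fixes a point of $\bd X$, or $\bd X$ is a round sphere.
\end{cor}
\begin{proof}
Such a set $A'$ is Tits-closed and embeds in $A$, so it is compact. Then $T_0$ embeds $A'$ isometrically into itself, hence onto itself. So $A'\subseteq A$, and $A'=A$ by maximality. If $C(A)$ is not a linear space, the centroid of its unit ball is a non-zero $G$-fixed vector. Otherwise $A$ is a round sphere. Given $n\in\bd X$, take $p$ and $T$ as in Lemma \ref{pi}. Since $TA=A$, there is $\xi\in A$ with $T\xi$ antipodal to $T_0p$. Then $\pi=\angle(T\xi,T_0p)\leq\angle(T\xi,p)\leq\pi-\angle(\xi,n)$, so $n\in A$.
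\end{proof}

\subsection{Radial limit points}
The next argument is a variant of the pulling technique of \cite{GS}. We pull in a generic direction, and use compactness in place of iteration.

\begin{proof}[Proof of Theorem \ref{B}]
Let $\iota:\RR^{d+1}\to F_0$ be an isometry. For some $c$, the set $\Omega$ of unit vectors $v$ with $\liminf_{s\to\infty}\dist(\iota(sv),Go)<c$ has positive measure. Consider the pairs $(g,g\iota(\cdot+y))$ with $\dist(g\iota(y),o)\leq c$. Their closure $\mathcal K$ in the product of $E$ with the space of isometric embeddings $\RR^{d+1}\to X$ is compact. For $(T,\psi)\in\mathcal K$, the map $T$ sends $\bd F_0$ isometrically onto the boundary of the flat $F=\psi(\RR^{d+1})$.

For $\xi\in\bd X$ let $\mathcal K_\xi\subseteq\mathcal K$ be the closed set on which $b_{T\xi}\circ\psi$ is affine. Given finitely many points $\xi$, choose $v\in\Omega$ at which all the convex functions $\beta_\xi(w)=\lim_s b_\xi(\iota(sw))/s$ are differentiable. As $s\to\infty$, the subgradients of $b_\xi\circ\iota$ at $sv+w$ converge to $\nabla\beta_\xi(v)$, locally uniformly in $w$. Taking $y=s_iv$ for suitable $s_i\to\infty$, we find a point in all these sets $\mathcal K_\xi$. By compactness some $(T,\psi)$ lies in every $\mathcal K_\xi$.

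In a $d$-dimensional CAT(1) space, every point has an antipode in every round $d$-sphere \cite[Lemma 3.1]{BL}. Let $n\in\bd F$ be an antipode of $T\xi$. By \eqref{slope}, the affine function $b_{T\xi}|_F$ has slope $1$ towards $n$. So it has slope $-1$ towards the opposite point of $\bd F$, and this point is $T\xi$.
\end{proof}

\subsection{The diameter bound}
We follow the scheme of \cite{PS} and \cite{GS}, but apply Jung's inequality in the Tits cone, so that no folded sphere is needed.

\begin{proof}[Proof of Theorem \ref{C}]
Let $\xi,\eta\in\Lambda G$. The points dual to $\xi$ form a non-empty closed invariant set. Let $M$ be a minset in it, and let $\delta$ be its angular diameter.

\emph{Step 1: $\delta\geq\phi_d$.} Suppose not. A bounded subset of a CAT(0) space of dimension $k$ has circumradius at most $\sqrt{k/(2k+2)}$ times its diameter \cite[Theorem 1.3]{CL}. For $d<\infty$, the squared circumradius of $M$ in $C(\bdT X)$ is therefore at most $\frac{d+1}{d+2}(1-\cos\delta)<1$. For $d=\infty$ the circumradius is also less than $1$, because $M$ lies within $\sin\delta$ of $(\cos\delta)m$ for any $m\in M$. So the circumcentre is not the apex. Its direction is fixed by $G$, a contradiction.

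\emph{Step 2: $\dT(\xi,M)\leq\pi-\delta$.} The function $n\mapsto\sup_{m\in M}\angle(m,n)$ is invariant and lower semicontinuous. So it is constant on $M$, with value $\delta$. Fix $n\in M$ and apply Lemma \ref{pi} to the dual points $n,\xi$. For $m\in M$ we get $Tm\in M$ and $\angle(Tm,\xi)\leq\pi-\angle(m,n)$, and the claim follows.

\emph{Step 3: $\dT(m,\eta)\leq\pi$ for all $m\in M$.} This is known; see \cite[Proposition 1.10]{BB} and \cite[Theorem 2.7]{Xie}. Indeed, if $\dT(m,\eta)>\pi$, then by Lemma \ref{pi} any dual of $\eta$ lies in $M$. By minimality $m$ itself is dual to $\eta$. These two points are the ends of a line bounding no flat half-plane. By \cite[Lemma III.3.2]{Ba}, $G$ contains axial isometries whose endpoints converge to $m$ and $\eta$. By semicontinuity of $\dT$ they eventually have rank one.

Together the three steps give $\dT(\xi,\eta)\leq2\pi-\phi_d$.
\end{proof}

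\section{Geometry of membranes.}\label{s:membranes}

\subsection{Lorentzian graphs}
For $Y=\RR^n$, the next proposition is the theorem of Charney, Davis and Moussong \cite{CDM} on convex spacelike polyhedral hypersurfaces in Minkowski space.

\begin{prop}\label{graph}
Let $Y$ be a finite-dimensional, locally finite, complete, piecewise Euclidean CAT(0) complex with metric tensor $\gm$. Let $h:Y\to\RR$ be convex, affine on cells and $\lambda$-Lipschitz, where $0<\lambda<1$. Then the length metric defined by $\gm-dh^2$ is CAT(0).
\end{prop}

We use two results of Bowditch \cite[Section 3.1]{Bow} about loops of length less than $2\pi$ in a compact locally CAT(1) space. First, a closed local geodesic cannot be contracted through such loops. Second, such a loop which is shorter than every closed local geodesic can be contracted without increasing its length.

\begin{proof}
For $s\in[0,1]$ let $Y_s$ be $Y$ with the tensor $\gm_s=\gm-s\,dh^2$. It is bi-Lipschitz to $Y$, so it is complete and simply connected. By the Cartan--Hadamard theorem it suffices to treat tangent cones. We thus assume that $Y$ is the cone over a finite spherical complex and that $h$ is homogeneous. We argue by induction on $\dim Y$, the case $\dim Y\leq1$ being trivial. Let $Z_s$ be the link of the apex in $Y_s$, and put $c=\lambda^2/(1-\lambda^2)$, so that $dh^2\leq c\,\gm_s$.

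\emph{Step 1: $Z_s$ is locally CAT(1).} After rescaling $h$ we may take $s=1$. At a point other than the apex, the tangent cone of $Y$ splits as $\RR\times Y'$, with $\gm=d\tau^2+\gm'$ and $h=\mu\tau+h'$. Then
\[\gm_1=(1-\mu^2)\Big(d\tau-\frac{\mu\,dh'}{1-\mu^2}\Big)^2+\Big(\gm'-\frac{dh'^2}{1-\mu^2}\Big).\]
Since $\mu^2+|dh'|^2\leq\lambda^2$, the induction hypothesis applies to $Y'$ and $h'/\sqrt{1-\mu^2}$. So this is the product of a line and a CAT(0) space.

\emph{Step 2: $h$ is convex along local geodesics of $Y_s$.} Again we may take $s=1$. Pass to the tangent cone at a break point, and let $v,w$ be the two outgoing $\gm_1$-unit vectors. With $\alpha=h(v)$ and $\beta=h(w)$, we must show that $\alpha+\beta\geq0$. Measure distances with $\gm$, so that $|v|^2=1+\alpha^2$ and $|w|^2=1+\beta^2$. The $\gm$-geodesic from $v$ to $w$ has $\gm_1$-length at least $2$. By Jensen's inequality this length is at most $(\dist(v,w)^2-(\alpha-\beta)^2)^{1/2}$. So the midpoint $m$ of this geodesic satisfies
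\[4|m|^2\leq2|v|^2+2|w|^2-\dist(v,w)^2\leq(\alpha+\beta)^2.\]
Also $2h(m)\leq\alpha+\beta$. If $\alpha+\beta<0$, then $h(m)\neq0$ and $|h(m)|\geq|m|$, contrary to $\lambda<1$.

\emph{Step 3: variation of length.} Identify the spaces $Z_s$ radially. The map $Z_s\to Z_{s'}$ is then $(1+O(|s-s'|))$-bi-Lipschitz. Let $\gamma$ be a unit speed closed local geodesic in $Z_s$ of length $L<2\pi$, and let $f=h\circ\gamma$. In $Z_{s-\varepsilon}$ the length of $\gamma$ is
\[\int_0^L\frac{\sqrt{1+\varepsilon(f^2+f'^2)}}{1+\varepsilon f^2}
=L-\frac\varepsilon2\int_0^L(f^2-f'^2)+O(\varepsilon^2).\]
By Step 2, $f''+f\geq0$ as a distribution. Hence $\max f\geq0$, and at a maximum both one-sided derivatives vanish. Insert there an interval of length $2\pi-L$ on which $f$ is constant. The resulting $2\pi$-periodic function still satisfies $f''+f\geq0$. So it is the support function of a compact convex planar set, whose area is $\frac12\int_0^{2\pi}(f^2-f'^2)$. This area is non-negative and $f^2\leq c$. We conclude that
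\begin{equation}\label{variation}
\operatorname{length}_{s-\varepsilon}(\gamma)\leq L+\tfrac12c\,\varepsilon(2\pi-L)+O(\varepsilon^2).
\end{equation}

\emph{Step 4: deformation to $s=0$.} If $Z_s$ is CAT(1), put $D(s)=0$. Otherwise $Z_s$ has a shortest closed local geodesic $\gamma_s$, of length less than $2\pi$ \cite[II.4.16]{BH}, and we write this length as $2\pi-D(s)$. Suppose that $D(s)\geq\delta>0$, and that $|s-s'|$ is small in terms of $\delta$. Then
\begin{equation}\label{transfer}
2\pi-D(s')\leq\operatorname{length}_{s'}(\gamma_s).
\end{equation}
For otherwise $\gamma_s$ contracts in $Z_{s'}$ without increasing its length, and the loops of this contraction have length uniformly less than $2\pi$ in $Z_s$.

Now assume that $D(1)>0$. Let $s_0$ be the infimum of the $s\in[0,1]$ with $D(s)\geq D(1)\exp(-c(1-s))$. By \eqref{transfer} this inequality holds at $s_0$. As $D(0)=0$, we have $s_0>0$. By \eqref{variation} and \eqref{transfer}, for small $\varepsilon>0$,
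\[D(s_0-\varepsilon)\geq(1-\tfrac12c\varepsilon)D(s_0)-O(\varepsilon^2)\geq\exp(-c\varepsilon)D(s_0).\]
This contradicts the choice of $s_0$. So $Z_1$ is CAT(1), and $Y_1$ is CAT(0).
\end{proof}

\subsection{Membranes}
Let $K=\QQ(z_1,z_2,\dots)(t)$, with the $t$-adic absolute value normalized by $|t|=1/2$. Logarithms are to base $2$. If $\mu_j$ are distinct monomials in some of the indeterminates $z_i$, and the elements $\alpha_j\in K$ do not involve these indeterminates, then
\begin{equation}\label{gauss}
\Big|\sum\mu_j\alpha_j\Big|=\max|\alpha_j|.
\end{equation}

Let $W$ be a $K$-vector space of dimension $r$. A basis $B=(b_i)$ and a vector $y\in\RR^r$ define a norm $\|\sum\alpha_ib_i\|=\max|\alpha_i|2^{y_i}$. We call $B$ \emph{orthogonal} for this norm, and \emph{orthonormal} if $y=0$. For fixed $B$ these norms form an apartment $\Ap(B)\cong\RR^r$ of the extended Bruhat--Tits building of $W$; see \cite{Pa}. Its cells are cut out by the hyperplanes $y_i-y_j\in\ZZ$. The extended building is the product of a line, which rescales the norms, and a simplicial building. We use the same notation for norms and apartments and for their images in the latter.

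For a spanning family $V$ of non-zero vectors, put
\[Y(V)=\bigcup_{B\subseteq V}\Ap(B)=\RR\times X(V),\]
with the \emph{induced length metric}. Apartments are isometrically embedded in it, as they are in the building. For finite $V$, the complex $X(V)$ is a \emph{membrane} in the sense of Keel and Tevelev \cite{KT}, that is, a tropical linear space; see also \cite{JSY}. We recall the elementary properties that we need.

\smallskip
\emph{Exchange.} Let $v=\sum\alpha_ib_i\neq0$. On a closed cell of $\Ap(B)$, a single index $j$ maximizes $|\alpha_j|2^{y_j}$. The cell then lies in the apartment obtained by replacing $b_j$ by $v$. In particular $\beta_v(x)=\log\|v\|_x$ is affine on cells and $1$-Lipschitz.

Suppose that $Y(V)$ is CAT(0) and $v\in V$. From every point of $Y(V)$ there is a ray in $Y(V)$ which decreases the coordinate of $v$ in such an apartment. It does not depend on the apartment, and rays from the same cell are parallel. So all these rays have the same endpoint. Up to a constant, $\beta_v$ is the Busemann function of this point, so it is convex. We denote by $\xi_v$ the common endpoint of the image rays in $X(V)$.

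\smallskip
\emph{Retraction.} Let $V$ be finite and $y\in\RR^V$. Choose a basis $B\subseteq V$ maximizing $|\det B|\prod_{b\in B}2^{-y_b}$, and let $\Phi_V(y)\in\Ap(B)$ have coordinates $y|_B$. By Cramer's rule, $\Phi_V(y)$ is the largest ultrametric seminorm with $\|v\|\leq2^{y_v}$ for all $v\in V$. So $\Phi_V:\RR^V\to Y(V)$ is well defined, continuous and piecewise linear. It is a left inverse of $\beta_V=(\beta_v)_{v\in V}$.

\smallskip
\emph{Links.} For a norm $x$ put
\[\delta_x(v,w)=\frac{\|v\wedge w\|_x}{\|v\|_x\|w\|_x}\leq1.\]
This is an ultrametric on the projective space of $W$, and any two of these ultrametrics are bi-Lipschitz equivalent. We write $\diam_x$ for the corresponding diameter. At a vertex $x$, with unit ball $L$, every non-zero vector reduces to a line in $L/tL$. Two vectors have the same reduction exactly when $\delta_x<1$. The vertex lies in $\Ap(B)$ exactly when $B$ reduces to independent lines, and then the simplices of $\Ap(B)$ at $x$ correspond to the flags spanned by these lines. So the link of $x$ in $X(V)$ depends only on the reduction of $V$. In particular, if $V$ is totally bounded in projective space, then $X(V)$ is locally finite.

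\subsection{Generic relations}

\begin{defn}
A \emph{system} consists of a countable set $V$ of variables and of countably many relations
\begin{equation}\label{relation}
\sum_{v\in S}z_vt^{m_v}v=0\qquad(S\subseteq V\text{ finite},\ m_v\in\ZZ).
\end{equation}
The $z_v$ are indeterminates, each used only once in the whole system, except that one $z_v$ in each relation may equal $-1$. The system presents a $K$-vector space $W$. It is \emph{regular of rank $r$} if $\dim W=r$, no variable vanishes in $W$, and every finite set of variables lies in a finite subsystem which has $r$ more variables than relations and also presents $W$.
\end{defn}

Adjoining unused indeterminates to $K$ does not change $X(V)$, and we do so without comment.

\begin{prop}\label{cat}
If the variables $V$ of a regular system are totally bounded in the projective space of $W$, then $X(V)$ is a proper CAT(0) space.
\end{prop}
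\begin{proof}
First consider a finite system with $r$ more variables than relations. Start with the standard basis of $K^V$, for which $Y(V)=\RR^V$, and impose the relations one at a time. They are linearly independent. So suppose that $Y(V)$ is CAT(0) in the space $W'$ obtained so far, and let $w\neq0$ be the left side of the next relation \eqref{relation}. Let $\bar V$ be the image of $V$ in $W'/Kw$. We show that $Y(\bar V)$ is CAT(0).

The coordinates of the variables in a basis $B\subseteq V$ of $W'$ do not involve the new indeterminates. By \eqref{gauss},
\[\beta_w=\max_{v\in S}(\beta_v-m_v)\quad\text{on }Y(V),\]
so $\beta_w$ is convex there. By Proposition \ref{graph}, the length metric $\dist_s$ of $\gm-s\,d\beta_w^2$ is CAT(0) for every $s\in(0,1)$.

Let $q$ send a norm on $W'$ to the quotient norm on $W'/Kw$. Each cell of $Y(V)$ lies in an apartment of the building whose basis contains $w$, and there $q$ forgets the coordinate $\beta_w$. So $q$ pulls the metric tensor back to $\gm-d\beta_w^2$. The description of $\Phi_V$ as a largest seminorm gives $q\Phi_V=\Phi_{\bar V}$. Hence $q$ maps $Y(V)$ onto $Y(\bar V)$, and $\sigma=\Phi_V\beta_{\bar V}$ is a piecewise linear section of $q$.

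The map $q$ is $1$-Lipschitz for each $\dist_s$. For a piecewise linear path $\gamma$ in $Y(\bar V)$, the $\dist_s$-length of $\sigma\gamma$ tends to the length of $\gamma$ as $s\to1$. Therefore
\[\dist(x,x')=\lim_{s\to1}\dist_s(\sigma x,\sigma x')\qquad\text{for }x,x'\in Y(\bar V).\]
The CAT(0) four-point condition passes to this limit, so the complete geodesic space $Y(\bar V)$ is CAT(0) \cite[II.1.11, II.3.9]{BH}.

In general, $X(V)$ is a directed union of subcomplexes $X(V')$ of the kind just treated, so it is simply connected. It is locally finite with finitely many shapes, and the star of each vertex lies in some $X(V')$. Thus it is proper and locally CAT(0), hence CAT(0).
\end{proof}

\section{The extremal groups.}\label{s:examples}
Fix $d\geq1$ and put $r=d+2$. A group which permutes the variables and relations of a system, preserving the form \eqref{relation} and its exponents, also permutes the indeterminates. So it acts isometrically on $K$ and semilinearly on $W$. It acts on $X(V)$ by simplicial isometries, through $\|hv\|_{hx}=\|v\|_x$.

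\subsection{The construction}
We build regular systems $V_0\subset V_1\subset\cdots$ of rank $r$, with free groups $G_0<G_1<\cdots$ acting on them.

Let $G_0=1$. Let $V_0$ have $2r$ variables and $r$ relations, each involving all variables with exponent $0$. Then any $r$ of the variables form a basis, and all these bases are orthonormal for one norm $o$.

At stage $k\geq1$ we are given an ordered basis $B=(b_i)\subseteq V_{k-1}$ and a vector $\kappa\in\ZZ^r$ with distinct entries, and we choose a large integer $N\geq k$. Put $G_k=G_{k-1}*\langle g\rangle$. Take one copy of the previous system for each coset in $G_k/G_{k-1}$. Add new variables $u_1,\dots,u_r$ and the relations
\begin{equation}\label{new}
u_i=z_{ii}b_i+t^N\sum_{j\neq i}z_{ij}b_j,\qquad
t^{3N\kappa_i}u_i=z'_{ii}\,gb_i+t^N\sum_{j\neq i}z'_{ij}\,gb_j,
\end{equation}
together with one translate of these variables and relations for each element of $G_k$. All copies and translates have their own indeterminates.

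The new system $V_k$ is laid out on the Bass--Serre tree of $G_k$. The vertex $hG_{k-1}$ carries $hV_{k-1}$. The edge $h$ joins $hG_{k-1}$ to $hgG_{k-1}$ and carries the variables $hu_i$. Both matrices in \eqref{new} are invertible, so every subtree presents the same $r$-dimensional space. Given a finite subtree with $m$ vertices, choose at each vertex a finite subsystem as in the definition of regularity, containing the bases used by its edges. In total the variables outnumber the relations by $mr-(m-1)r=r$. So $V_k$ is regular.

Put $V=\bigcup V_k$ and $G=\bigcup G_k$. All these sets are countable. So we may arrange that \emph{every pair $(B,\kappa)$ with $B\subseteq V$ is used at infinitely many stages}.

\subsection{Ping-pong}

\begin{lemma}\label{pingpong}
If $N$ is large enough at each stage, then for all $k$ and all $v,v'\in V_k$:
\begin{itemize}
\item[(a)] $\|v\|_y/\|v'\|_y$ is bounded for $y\in G_ko$;
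\item[(b)] $\delta_o(hv,hv')\to0$ as $h\to\infty$ in $G_k$;
\item[(c)] for $k\geq1$, we have $\delta_o(v,V_{k-1})\leq2^{-k}$, and $\diam_o(hV_0)<1$ for all $h\in G_k\setminus G_{k-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
The case $k=0$ is trivial. Assume the lemma for $k-1$, and put $\varepsilon=2^{-N}$.

If $e$ is the edge $h$ oriented from $hG_{k-1}$ to $hgG_{k-1}$, and $\bar e$ is its reverse, put
\[b_i^e=hb_i,\quad u_i^e=hu_i,\qquad b_i^{\bar e}=hgb_i,\quad u_i^{\bar e}=t^{3N\kappa_i}hu_i.\]
For either orientation, the bases $B^e=(b_i^e)$ and $U^e=(u_i^e)$ are then related as in the first equation of \eqref{new}. They are orthonormal for the same norm $x^e$.

A variable is \emph{behind} $e$ if it is carried by the component of the tree, with the open edge $e$ removed, which contains the origin of $e$. A norm $ho$ is behind $e$ if $hV_0$ is. \emph{Ahead of} $e$ means behind $\bar e$. The linear relations among the variables behind $e$ are defined without the indeterminates of $e$, so we may use \eqref{gauss}.

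\emph{Three estimates.} Let $y\in G_ko$ be behind $e$. By \eqref{gauss}, $\|u_i^e\|_y$ is the larger of $\|b_i^e\|_y$ and $\varepsilon\max_j\|b_j^e\|_y$. Hence, for all $i,j$,
\begin{equation}\label{one}
\|u_j^e\|_y\leq\varepsilon^{-1}\|u_i^e\|_y,\qquad
\delta_y(u_i^e,b_i^e)\leq\min\Big\{1,\frac{\varepsilon\max_l\|b_l^e\|_y}{\|b_i^e\|_y}\Big\}\diam_yB^e.
\end{equation}

Next let $v=\sum\gamma_jb_j^e=\sum\alpha_iu_i^e$ be a variable behind $e$. In Cramer's formula for $\alpha_i$ the denominator has absolute value $1$. The numerator contains the terms $\gamma_i\prod_{l\neq i}z_{ll}$ and $-\gamma_jt^Nz_{ji}\prod_{l\neq i,j}z_{ll}$ for $j\neq i$. So \eqref{gauss} gives
\begin{equation}\label{two}
\varepsilon\|v\|_{x^e}\leq|\alpha_i|\leq\|v\|_{x^e}\qquad\text{for all }i.
\end{equation}

Finally let $y$ be behind $e$, and let $v=\sum\alpha_iu_i^{\bar e}$ be a variable ahead of $e$. Its coordinates in $U^e$ are $\alpha_it^{\pm3N\kappa_i}$, and the $\kappa_i$ are distinct. By \eqref{two} for $\bar e$, one coordinate exceeds the others in absolute value by a factor of at least $\varepsilon^{-2}$. Its index $i(e)$ does not depend on $v$. With \eqref{one} we obtain
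\begin{equation}\label{three}
\|v\|_y=|\alpha_{i(e)}|\,\|u^{\bar e}_{i(e)}\|_y,\qquad
\delta_y(v,u^e_{i(e)})\leq\varepsilon\diam_yU^e.
\end{equation}

\emph{Proof of \textup{(c)}.} Let $e$ leave the base vertex $G_{k-1}$. Then $B^e=hB$ with $h\in G_{k-1}$. By (a) for $k-1$, the ratios $\|b_j^e\|_o/\|b_i^e\|_o$ are bounded by a constant $C\geq1$ which depends neither on $e$ nor on $N$. So $\delta_o(u_i^e,b_i^e)\leq C\varepsilon$ by \eqref{one}. By \eqref{three}, all variables ahead of $e$ are within $\varepsilon$ of $u^e_{i(e)}$. Thus (c) holds once $C\varepsilon\leq2^{-k}$. We fix such an $N$.

Each of (a) and (b) defines a $G_k$-invariant equivalence relation on $V_k$, if in (a) we ask for a bound on the ratio and on its inverse. So it suffices to check them for pairs in $V_{k-1}$ and for the pairs $(u_i,b_i)$ and $(u_i,gb_i)$.

\emph{Proof of \textup{(a)}.} Let $v,v'\in V_{k-1}$. For $y\in G_{k-1}o$ use the induction hypothesis. Any other $y\in G_ko$ is behind an edge $e$ which ends at the base vertex. By \eqref{three} and \eqref{two},
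\[\|v\|_y/\|v'\|_y\leq\varepsilon^{-1}\|v\|_{x^{\bar e}}/\|v'\|_{x^{\bar e}}.\]
Here $x^{\bar e}=hx$, where $h\in G_{k-1}$ and $B$ is orthonormal for $x$. The norms $hx$ and $ho$ are equivalent with a constant independent of $h$. So the right side is bounded, by induction.

For either orientation $e$ of the edge $1$, and any norm $y$, we have $\max_j\|u_j^e\|_y=\max_j\|b_j^e\|_y$, since both bases are orthonormal for $x^e$. For $y\in G_ko$ the numbers $\|b_j^e\|_y$ are uniformly comparable, by the case just treated. So are the numbers $\|u_j^e\|_y$, by \eqref{one} for $e$ or for $\bar e$. This settles the remaining pairs.

\emph{Proof of \textup{(b)}.} Orient all edges away from the base vertex. We claim that, for each $\theta>0$, only finitely many edges satisfy $\diam_oU^e>\theta$. If $e'$ follows $e$, then $\diam_oU^{e'}\leq\varepsilon\diam_oU^e$ by \eqref{three}. So these edges form a subtree of bounded depth. The edges leaving a vertex $h_0G_{k-1}$ have $B^e=h_0hB$, with each $h\in G_{k-1}$ occurring at most twice. By induction and the equivalence of $\delta_o$ and $\delta_{h_0^{-1}o}$, we have $\diam_o(h_0hB)\to0$. Also $\diam_oU^e\leq\diam_oB^e$ by \eqref{one}. So the subtree is locally finite, which proves the claim.

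By \eqref{three}, all but finitely many of the sets $hV_{k-1}$ have diameter at most $\theta$. Using the induction hypothesis at the remaining vertices, we obtain (b) for pairs in $V_{k-1}$. The translates of the other pairs have the form $(u_i^e,b_i^e)$ or $(u_i^e,b_i^{\bar e})$, up to scalars. Their distances are at most $\diam_oB^e$ and $\diam_oU^e$ respectively, and both tend to $0$.
\end{proof}

\begin{cor}\label{proper}
The complex $X=X(V)$ is locally finite and CAT(0), and $G$ acts on it properly discontinuously. The link of $o$ in $X$ is its link in $X(V_0)$.
\end{cor}
\begin{proof}
The group $G_k$ is finitely generated and $V_k=G_kS$ for a finite set $S$. Given $\theta>0$, (b) shows that $\diam_o(hS\cup hsS)\leq\theta$ for all but finitely many $h\in G_k$, where $s$ runs over the generators and their inverses. Since $\delta_o$ is an ultrametric, every long word $h$ has a prefix $h'$ of bounded length with $\diam_o(hS\cup h'S)\leq\theta$. So $V_k$ is totally bounded. By (c), so is $V$, and Proposition \ref{cat} applies.

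By (c), $V$ and $V_0$ have the same reduction at $o$. If $h$ fixes the vertex $o$, then $\diam_o(hV_0)=1$, so $h=1$ by (c). As $X$ is locally finite, the action is properly discontinuous.
\end{proof}

\subsection{The link of the base point}
Write $\phi=\phi_d$ and $c=1/(d+1)=-\cos\phi$. This $\phi$ is the angle between two coordinate directions in $\RR^r/\RR(1,\dots,1)$. By Corollary \ref{proper}, the link $Z$ of $o$ is the barycentric subdivision of the $d$-skeleton of the simplex on $V_0$. We use the unsubdivided structure. Its $d$-faces are regular spherical simplices with side $\phi$, and any $r$ vertices span an isometrically embedded round $d$-sphere. In such a sphere, each vertex is antipodal to the centre of the opposite face. We give $Z$ its length metric.

\begin{lemma}\label{link}
The centres $\eta,\eta'$ of two disjoint $d$-faces $\sigma,\sigma'$ of $Z$ are at distance at least $2\pi-\phi$.
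\end{lemma}
\begin{proof}
Let $\gamma$ be a unit speed shortest path from $\eta$ to $\eta'$. Choose a vertex $a$ of $\sigma$ whose direction at $\eta$ makes an acute angle with $\gamma$. Then $f(s)=\cos\dist(a,\gamma(s))$ satisfies $f(0)=c$ and $f'(0)>0$.

A point $x$ outside the open star of $a$ lies with $a$ in one of the round spheres. There $x=\sum x_iv_i$, with vertices $v_i\neq a$, coefficients $x_i\geq0$ and $\sum x_i\geq1$. So $\cos\dist(a,x)=-c\sum x_i\leq-c$. The open star of $a$ is locally isometric to the spherical suspension of the link of $a$, with pole $a$. Hence $f''+f=0$ as long as $f>-c$.

Now $c\cos s+f'(0)\sin s>-c$ for $0\leq s<\pi$. So $\gamma$ stays within $\phi$ of $a$ up to time $\pi$. But $a$ and $\sigma'$ span a round sphere, in which $\dist(a,\eta')=\pi$. So $\gamma$ has length at least $\pi+(\pi-\phi)$.
\end{proof}

\subsection{Proof of Theorem \ref{D}}
We check the remaining properties of $X$ and $G$.

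\emph{Dimension.} The apartments are $(d+1)$-flats and $\dim X=d+1$. So $\dim\bdT X=d$, by \cite[Proposition 2.1]{CL}.

\emph{Geodesic completeness.} A final piece of any geodesic segment lies in a closed cell, hence in an apartment. Prolong the segment straight within that apartment. The result is a local geodesic, hence a ray. This also shows that the union of the spheres $\bd\Ap(B)$, $B\subseteq V$, is dense in $\bd X$.

\emph{The limit set.} Fix $(B,\kappa)$, and let $x$ be the norm for which $B$ is orthonormal. Consider a stage at which this pair is used, with data $g$, $N$ and $U=(u_i)$. By \eqref{new}, the apartments $\Ap(B)$ and $\Ap(U)$ agree, with the same coordinates, on the region $\max|y_i-y_j|<N$. In $\Ap(U)$ the points $x$ and $gx$ have coordinates $0$ and $3N\kappa$. So $[x,gx]$ follows the ray $\RR_+\kappa\subseteq\Ap(B)$ for a length proportional to $N$. In the same way, using the basis $(t^{3N\kappa_i}g^{-1}u_i)$, the segment $[x,g^{-1}x]$ follows the opposite ray.

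The pair $(B,\kappa)$ is used with arbitrarily large $N$, and the directions $\kappa$ are dense. Hence \emph{any two antipodal points of $\bd\Ap(B)$ are dual}. In particular $\Lambda G$ contains every $\bd\Ap(B)$, so $\Lambda G=\bd X$.

\emph{No element of rank one.} Two independent elements $v,v'\in V$ belong to a common basis, so $\dT(\xi_v,\xi_{v'})=\phi$. The closure $M$ of $\{\xi_v:v\in V\}$ is therefore an invariant set of Tits diameter $\phi$. The endpoints $n,p$ of a rank one element are dual, and each is at infinite Tits distance from all other points \cite[Lemma III.3.3]{Ba}. So neither lies in $M$, and $M$ consists of antipodes of $n$. But then Lemma \ref{pi} gives $p\in M$, a contradiction.

\emph{No fixed point.} Suppose that $G$ fixes $\xi\in\bd X$, and let $B\subseteq V_0$ be a basis. The direction of $\xi$ at $o$ has an antipode in the round sphere of $Z$ spanned by $B$ \cite[Lemma 3.1]{BL}. The corresponding point $n\in\bd\Ap(B)$ is an antipode of $\xi$. It is dual to the opposite point $p\in\bd\Ap(B)$, and Lemma \ref{pi} gives $\xi=T\xi=p$. So the direction of $\xi$ lies in the sphere spanned by $B$, for every $B\subseteq V_0$. This is impossible, since two disjoint bases span disjoint spheres.

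\emph{The diameter.} The map $\bdT X\to Z$ which takes directions at $o$ is surjective and does not increase lengths. So $\diam\bdT X\geq2\pi-\phi$ by Lemma \ref{link}. Theorem \ref{C} gives equality.\qed

\section{Discussion}\label{s:discussion}
A full limit set alone does not give Theorem \ref{A}. Take a horoball in a regular tree of valence three, with its full automorphism group. The boundary is a single point, which is a limit point, and there is no round sphere.

The assumption on fixed points in Theorem \ref{C} is needed too. Let $b$ be the Busemann function of an end of a regular tree $\mathcal T$ of valence three, and give
\[\{(x,y,q)\in\RR^2\times\mathcal T:x^2-y=b(q)\}\]
the length metric pulled back from $\RR^2$. This space consists of planes glued along convex parabolic regions, so it is CAT(0), and it is proper. Its Tits boundary is a bouquet of circles of length $2\pi$, joined at the upward direction. The stabilizer of the end acts on it, and each hyperbolic element translates one of the planes. So there is no element of rank one. However, the downward directions of the planes are limit points at mutual Tits distance $2\pi$. The limit set here is not full, and we do not determine the best constant for groups which have full limit set and fix a point at infinity.

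Two further questions remain open here. If $\Lambda G=\bd X$ and $X$ contains a $(d+1)$-flat, then every point has an antipode, and Theorem \ref{A} gives a round sphere meeting every minset. We do not know whether this sphere can always be chosen of dimension $d$ without the radial limit points of Theorem \ref{B}. Also, the groups of Theorem \ref{D} are infinitely generated, and we do not know whether a finitely generated group with full limit set can attain the bound.

\end{document}
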